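\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ab}{\bar\alpha_s}
\newcommand{\DY}{\Delta Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\ce}{\chi_{\rm eff}}
\newtheorem*{theorem}{Theorem}

\title{NLL/NLO and NLL/NNLO matching for Higgs-plus-jet production\\ without NLO impact factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the production of a Higgs boson and a jet at large rapidity separation. Existing matched predictions contain only part of the next-to-leading energy logarithms (NLL), and the NLO Higgs impact factor needed to complete them is known only for an infinitely heavy top quark. We show that this impact factor can be dispensed with, and so can the NLO jet vertex. Assuming the standard high-energy factorization, one explicit operator acting on the jet transverse momentum turns the fixed-order cross section into a matched one with complete NLL accuracy. This gives an NLL/NLO formula with the exact quark-mass dependence of the Higgs vertex, for any jet radius, and its extension to NLL/NNLO. The results are analytic and no numerical study is included.
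\end{abstract}

\section{Introductory remarks}

Higgs-plus-jet production in gluon fusion is a benchmark for precision QCD at the LHC. In collinear factorization it is known at next-to-leading order (NLO) with exact quark masses~\cite{NLOmass}, and at NNLO in the heavy-top limit~\cite{NNLO}. When the rapidity interval $\DY$ between the boson and the jet grows, each order brings a further power of $\DY$, and the series has to be resummed.

In this \emph{semi-hard} regime the Balitsky--Fadin--Kuraev--Lipatov (BFKL) equation~\cite{BFKL,NLLkernel} resums the leading (LL) terms $(\alpha_s\DY)^m$ and the next-to-leading (NLL) terms $\alpha_s(\alpha_s\DY)^m$. The \emph{hybrid high-energy and collinear factorization} (HyF) expresses the cross section through the BFKL Green's function and two impact factors, each of which contains parton distribution functions (PDFs)~\cite{HJ}. Complete NLL accuracy ordinarily requires both impact factors at NLO. The label NLL/NLO$^-$ is used when one of them is kept at leading order (LO).

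Celiberto, Delle Rose, Fucilla, Gatto and Papa matched HyF additively to the NLO Higgs-plus-jet cross section at NLL/NLO$^-$ accuracy~\cite{source}. They left the full NLO contributions and the finite-mass corrections for future work, and recent accounts of this matching remain at the same accuracy~\cite{Zjet}. The NLO Higgs impact factor is known in the heavy-top limit~\cite{HIF}. It has lately been used, rescaled by the Born mass dependence, in an unmatched study of Higgs-plus-hadron production~\cite{Hcharm}. At finite top mass only its real part is available, and the virtual part has yet to be extracted from the two-loop amplitudes~\cite{HIFreal}. The High Energy Jets approach retains the quark masses, at LL accuracy~\cite{HEJ}. For dijets, additive matching to NLO was studied in Ref.~\cite{MNmatch}.

We present a matching formula that reaches complete NLL accuracy with no NLO impact factor as input. The fixed-order cross section already contains both impact factors, and there is no need to separate them. Apart from logarithms fixed by scale independence, the NLO jet vertex commutes with the LO BFKL kernel. The measured jet spectrum therefore obeys a closed evolution equation with a known kernel, and the fixed-order calculation supplies its initial condition. To our knowledge, this yields the first complete NLL formula for this process with exact quark masses in the Higgs vertex, and the first matching of its energy logarithms to NNLO.

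Several ideas are borrowed. Multiplicative matching is known to recover uncalculated constants from fixed order in Sudakov resummation~\cite{mult}; here the constants become operators in transverse momentum. Absorbing a coefficient function into the kernel is the idea behind physical anomalous dimensions~\cite{Catani}. The effect of the energy scale on the kernel is known from Ref.~\cite{NLLkernel}, and we treat the running coupling as in Ref.~\cite{IP}. The relation between impact factors and the high-energy limit of collinear NLO calculations is analysed in Ref.~\cite{vHN}.

\section{Higgs-plus-jet production: Matching NLL to NLO and NNLO}

\paragraph{Observable.}
Let the Higgs boson have transverse momentum $\vec p_H\neq0$, transverse mass $m_T$ and rapidity $y_H$. Let the jet have transverse momentum $\vec k$, azimuth $\varphi$ and rapidity $y_J$. With $x_H=m_Te^{y_H}/\sqrt s$, $x_J=|\vec k|e^{-y_J}/\sqrt s$ and $\ab=\alpha_s(\mu_R)N_c/\pi$, we define
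\begin{equation}
F(\vec k)=\vec k^{\,2}\,\frac{\dd\sigma}{\dd x_H\,\dd^2p_H\,\dd x_J\,\dd^2k}=\sum_{m\ge0}\ab^m F_m(\vec k)\,.
\end{equation}
The $F_m$ are the exact fixed-order coefficients, including the PDFs and the Born power of $\alpha_s$. All operators below act on $\vec k$ \emph{at fixed} $x_H$, $\vec p_H$ and $x_J$. The scales $\mu_R$ and $\mu_F$ may depend on the Higgs kinematics, but not on the jet. For an observed jet with $\vec k=\vec p_J$,
\begin{equation}
\frac{\dd\sigma}{\dd y_H\,\dd^2p_H\,\dd y_J\,\dd^2p_J}=\frac{x_Hx_J}{\vec p_J^{\;2}}\,F(\vec p_J)\,,\qquad
\DY=y_H-y_J=\ln\frac{x_Hx_Js}{m_T|\vec p_J|}\,.
\end{equation}
We take $\DY\ge0$; the opposite case follows by exchanging the protons.

As in HyF, every jet in the event is counted. The jet algorithm is infrared safe, invariant under longitudinal boosts and free of dimensionful parameters, like anti-$k_t$ with any radius. Massive quarks run in the loop to which the Higgs boson couples, and their masses are kept exactly. All other loops contain $n_f$ massless flavors. We make no claim about the logarithms of the separately gauge-invariant terms with a second massive loop, which HyF also omits.

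\paragraph{High-energy input.}
We use the orthonormal basis $\langle\vec k|n,\nu\rangle=(\vec k^{\,2})^{i\nu-1/2}e^{in\varphi}/(\pi\sqrt2)$. A \emph{multiplier} is an operator diagonal in this basis whose eigenvalue $g(n,\nu)$ is smooth in $\nu$, with $g$ and each of its derivatives polynomially bounded in $n$ and $\nu$. A prime denotes $\partial_\nu$. The operator $L=\ln(\vec k^{\,2}/\mu_R^2)$ acts on $\langle n,\nu|F\rangle$ as $i\partial_\nu-\ln\mu_R^2$, so that
\begin{equation}\label{comm}
[L,g]=ig'\,.
\end{equation}
Set $b=\beta_0/(4N_c)>0$, with $\beta_0=(11N_c-2n_f)/3$. The NLL kernel~\cite{NLLkernel}, in the form given in Eqs.~(20)--(23) of Ref.~\cite{CIMP}, is
\begin{equation}\label{K}
K=\ab\chi+\ab^2\Big(\chi_s+\frac{ib}{2}\chi'-bL\chi\Big),\qquad
\chi_s=\bar\chi-\frac b2\,\chi\Big(\chi-\frac{10}3\Big).
\end{equation}
Here $\chi=2\psi(1)-2\,{\rm Re}\,\psi\big(\frac{n+1}2+i\nu\big)$ and
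\begin{align}
\bar\chi={}&-\frac14\bigg\{\frac{\pi^2-4}3\chi-6\zeta(3)-\chi''+2\phi(n,\nu)+2\phi(n,-\nu)+\frac{\pi^2\sinh\pi\nu}{2\nu\cosh^2\pi\nu}\nonumber\\
&\times\bigg[\Big(3+\Big(1+\frac{n_f}{N_c^3}\Big)\frac{11+12\nu^2}{16(1+\nu^2)}\Big)\delta_{n0}-\Big(1+\frac{n_f}{N_c^3}\Big)\frac{1+4\nu^2}{32(1+\nu^2)}\delta_{n2}\bigg]\bigg\},\label{chibar}\\
\phi={}&-\int_0^1\dd x\,\frac{x^{(n-1)/2+i\nu}}{1+x}\bigg\{\frac12\Big[\psi'\Big(\frac{n+1}2\Big)-\zeta(2)\Big]+{\rm Li}_2(x)+{\rm Li}_2(-x)\nonumber\\
&+\ln x\Big[\psi(n+1)-\psi(1)+\ln(1+x)+\sum_{l\ge1}\frac{(-x)^l}{l+n}\Big]+\sum_{l\ge1}\frac{x^l\,[1-(-1)^l]}{(l+n)^2}\bigg\}.\label{phi}
\end{align}
In these expressions $n$ stands for $|n|$ and $\psi'$ is the trigamma function.

The LO jet vertex is proportional to $\alpha_s\tilde f$, where $\tilde f=(C_A/C_F)f_g+\sum_{a=q,\bar q}f_a$ is evaluated at $(x_J,\mu_F)$. We define the number $\gamma_f$ by $\ab\gamma_f=\partial\ln\tilde f/\partial\ln\mu_F^2$, using LO DGLAP evolution:
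\begin{equation}
\gamma_f=\frac1{2N_c\tilde f}\bigg[\Big(P_{qq}+\frac{C_A}{C_F}P_{gq}\Big)\otimes\sum_{a=q,\bar q}f_a+\Big(\frac{C_A}{C_F}P_{gg}+2n_fP_{qg}\Big)\otimes f_g\bigg](x_J)\,.
\end{equation}

Fix a reference scale $s_0$ and let $Y=\ln(x_Hx_Js/s_0)$. The high-energy limit is $s\to\infty$ with everything else fixed. A \emph{test weight} is a function $w$ such that $|\vec k|\,w$ is a Schwartz function of $(\ln\vec k^{\,2},\varphi)$. We call a series $\sum_m\ab^mR_m$ \emph{negligible} if
\begin{equation}
\int\dd^2k\;w\,R_m=O(Y^{m-2})\qquad\text{for all } m\ge0\text{ and all test weights } w\,,
\end{equation}
and write $A\simeq B$ when $A-B$ is negligible. Terms beyond NLL and power corrections are of this kind.

Our physical assumption is the usual HyF factorization~\cite{HJ,CIMP,FF},
\begin{equation}\label{HyF}
F\simeq F^{\rm NLL}\equiv(1+\ab J_1)\,e^{YK}\,(h_0+\ab h_1)\,.
\end{equation}
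The $Y$-independent distribution $h_0+\ab h_1$ is the Higgs impact factor divided by $\vec k^{\,2}$, and it also absorbs the factor $\alpha_s\tilde f$. At Born level $h_0\propto\delta^2(\vec k+\vec p_H)$. The operator $J_1$ is the relative NLO correction to the jet vertex. It has the standard properties of an impact factor~\cite{FF,jet}: $\alpha_s\tilde f(1+\ab J_1)$ is independent of $\mu_R$ and $\mu_F$ through NLO, $\partial J_1/\partial\ln s_0=\chi/2$, and its projection on $|n,\nu\rangle$ is smooth and polynomially bounded. We never need the explicit form of $h_1$ or $J_1$.

Equation~\eqref{HyF} underlies every NLL prediction for this process, and we do not rederive it. It has been checked explicitly at NLO in the heavy-top limit~\cite{HIF}, and for real emission at finite mass~\cite{HIFreal}.

\paragraph{Matching formula.}
Define the effective kernel
\begin{equation}\label{Keff}
\cK=\ab\chi+\ab^2\cK_1\,,\qquad \cK_1=\ce-bL\chi\,,\qquad
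\ce=\chi_s+i\chi'\Big(\gamma_f-\frac b2-\frac\chi2\Big).
\end{equation}
With $\tau=\DY$ and $L_J=\ln(\vec p_J^{\;2}/\mu_R^2)$, define also
\begin{equation}\label{u}
u(n,\nu)=\exp\Big[\ab\tau\chi+\ab^2\tau\,(\ce-b\chi L_J)+\frac{ib}2\,\ab^3\tau^2\chi\chi'\Big].
\end{equation}
The cross section matched to NLO ($N=1$) or NNLO ($N=2$) is
\begin{equation}\label{master}
\boxed{\;F^{[N]}(\vec p_J)=\sum_{n=-\infty}^{\infty}\int_{-\infty}^{\infty}\dd\nu\,\langle\vec p_J|n,\nu\rangle
\underbrace{u(n,\nu)}_{\text{NLL evolution}}\;
\underbrace{\sum_{m=0}^N\ab^m\langle n,\nu|B_m\rangle}_{\text{subtracted fixed order}}\;}
\end{equation}
where $B_m$ is the coefficient of $\ab^m$ in $e^{-\tau\cK}F$:
\begin{equation}\label{B}
B_0=F_0\,,\qquad B_1=F_1-\tau\chi F_0\,,\qquad B_2=F_2-\tau\chi F_1+\Big(\frac{\tau^2}2\chi^2-\tau\cK_1\Big)F_0\,.
\end{equation}
In Eq.~\eqref{B}, $\tau$ is a number fixed by the observed jet and does not vary with $\vec k$.

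The only process-dependent inputs are the moments $M_m=\langle n,\nu|F_m\rangle$. They are obtained by weighting each jet in a fixed-order calculation with $|\vec k|^{1-2i\nu}e^{-in\varphi}/(\pi\sqrt2)$. This weight vanishes for jets collinear to the beam and $x_J>0$ excludes soft jets, so the moments are infrared safe. As Fourier transforms of distributions that decay exponentially in $|\ln\vec k^{\,2}|$, they are smooth and polynomially bounded. For $N=1$ the last factor in Eq.~\eqref{master} is simply
\begin{equation}
(1-\ab\DY\chi)\,M_0+\ab M_1\,.
\end{equation}
For $N=2$ one also needs $\langle n,\nu|L\chi F_0\rangle=(i\partial_\nu-\ln\mu_R^2)(\chi M_0)$. The $\DY$ and $p_H$ spectra of Ref.~\cite{source} involve only $n=0$.

\begin{theorem}
Let $N=1$ or $2$.
\begin{enumerate}
\item[(i)] For every $\DY\ge0$, $F^{[N]}=\sum_{m\le N}\ab^mF_m+O(\ab^{N+1})$, with all power corrections included. At $\DY=0$ the remainder vanishes.
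\item[(ii)] Suppose that Eq.~\eqref{HyF} holds through order $\ab^N$. Then, at every order $\ab^m$, the difference $F^{[N]}-F^{\rm NLL}$ is $O(Y^{m-2})$ after smearing with any smooth weight of compact support in $\vec p_J\ne0$. Thus $F^{[N]}$ contains all LL and NLL terms of HyF, including those generated by $h_1$ and $J_1$.
\item[(iii)] For $\DY>0$ the sum and the integral in Eq.~\eqref{master} converge absolutely.
\end{enumerate}
\end{theorem}

\paragraph{Proof.}
Test weights are mapped to test weights by $L$, by multipliers and by their transposes. Call an operator series \emph{admissible} if its $\ab^l$ coefficient is a polynomial in $Y$ of degree at most $l$, built from $L$ and multipliers. Admissible series map negligible series to negligible ones, because $Y^l\,O(Y^{m-2})=O(Y^{l+m-2})$. So does the truncation $[\,\cdot\,]_N$ after order $\ab^N$.

\emph{Step 1: the jet vertex.} Since $\dd\ab/\dd\ln\mu_R^2=-b\ab^2$, the properties listed after Eq.~\eqref{HyF} fix the explicit scale dependence of $J_1$. Its derivatives with respect to $\ln\mu_F^2$, $\ln\mu_R^2$ and $\ln s_0$ are $-\gamma_f$, $b$ and $\chi/2$. Hence
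\begin{equation}\label{J1}
J_1=\gamma_f\ln\frac{\vec k^{\,2}}{\mu_F^2}-b\ln\frac{\vec k^{\,2}}{\mu_R^2}-\frac12\ln\frac{\vec k^{\,2}}{s_0}\;\chi+j\,,
\end{equation}
where $j$ is a longitudinal convolution of PDFs with coefficients that contain none of the three scales.

Now rescale all transverse momenta in the vertex by a common factor, at fixed longitudinal fractions. This is a dilatation combined with a longitudinal boost, so it changes neither the clustering nor $x_J$. The partons are massless and $j$ is dimensionless as an operator, so $j$ commutes with this rescaling. It also commutes with rotations. It is therefore diagonal in $|n,\nu\rangle$, and $[j,\chi]=0$. Equations~\eqref{comm} and~\eqref{J1} give
\begin{equation}\label{Jchi}
[J_1,\chi]=i\chi'\Big(\gamma_f-b-\frac\chi2\Big).
\end{equation}
All dependence on the jet algorithm and radius is in $j$, and has dropped out.

\emph{Step 2: a closed evolution equation.} By Eqs.~\eqref{K}, \eqref{Keff} and~\eqref{Jchi},
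\begin{equation}
(1+\ab J_1)\,K\,(1+\ab J_1)^{-1}=K+\ab^2[J_1,\chi]+O(\ab^3)=\cK+O(\ab^3)\,.
\end{equation}
In the exponential, a term containing the $O(\ab^3)$ remainder has at least two fewer powers of $Y$ than of $\ab$. Therefore
\begin{equation}\label{closed}
F^{\rm NLL}\simeq e^{Y\cK}C\,,\qquad C=(1+\ab J_1)(h_0+\ab h_1)\,,
\end{equation}
and $C$ does not depend on $Y$.

\emph{Step 3: the evolution operator.} Let $\tau$ be a constant and expand $e^{\tau\cK}$ in powers of $\ab^2\cK_1$. A term of order $\ab^l$ with $r$ such insertions is proportional to $\tau^{l-r}$. Equation~\eqref{comm} implies $e^{t\ab\chi}L=(L-it\ab\chi')e^{t\ab\chi}$, so the terms with $r=1$ sum to
\begin{equation}\label{duh}
\ab^2\int_0^\tau\dd t\;e^{t\ab\chi}\,\cK_1\,e^{(\tau-t)\ab\chi}
=\Big[\ab^2\tau(\ce-bL\chi)+\frac{ib}2\ab^3\tau^2\chi\chi'\Big]e^{\ab\tau\chi}\,.
\end{equation}
Let $U$ be the operator obtained by expanding $u$ in $\ab$ and replacing $L_J$ by $L$, placed on the left. Then Eq.~\eqref{master} reads
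\begin{equation}\label{op}
F^{[N]}=U\,\big[e^{-\tau\cK}F\big]_N\,,
\end{equation}
evaluated at $\vec k=\vec p_J$ and $\tau=\DY$. By Eq.~\eqref{duh}, $U$ reproduces the terms of $e^{\tau\cK}$ with $r=0$ and $r=1$. Its other terms contain at least two factors from the last two terms of the exponent in Eq.~\eqref{u}. It follows that
\begin{equation}\label{diff}
U-e^{\tau\cK}=\sum_{l\ge4}\ab^l\,\big(\text{polynomial in $\tau$ of degree at most } l-2\big).
\end{equation}

\emph{Step 4: statement (i).} Equations~\eqref{op} and~\eqref{diff} give $F^{[N]}=F+O(\ab^{N+1})$. At each order this is an identity between polynomials in $\tau$, so we may set $\tau=\DY$. For $\tau=0$ we have $u=1$ and $B_m=F_m$.

\emph{Step 5: statement (ii).} First take $\tau=Y-\lambda$ with $\lambda$ constant. Then $U$ and $e^{\pm\tau\cK}$ are admissible. The truncation in Eq.~\eqref{op} involves only $F_0,\dots,F_N$, so the hypothesis and Eq.~\eqref{closed} give
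\begin{equation}\label{key}
\big[e^{-\tau\cK}F\big]_N\simeq\big[e^{\lambda\cK}C\big]_N\simeq e^{\lambda\cK}C\,.
\end{equation}
The last step holds because the restored terms are independent of $Y$ and have order $\ab^m$ with $m\ge2$. This is where $N\ge1$ is needed. Applying $U$ and using Eq.~\eqref{diff},
\begin{equation}
F^{[N]}\simeq U\,e^{\lambda\cK}C\simeq e^{\tau\cK}e^{\lambda\cK}C=e^{Y\cK}C\simeq F^{\rm NLL}\,.
\end{equation}
At order $\ab^m$ the difference between the two ends is a polynomial in $\lambda$ of degree at most $m$. The bound $O(Y^{m-2})$ holds for each $\lambda$, hence by interpolation for each coefficient of this polynomial. We may then substitute $\lambda=\ln(m_T|\vec p_J|/s_0)$, which gives $\tau=\DY$, and absorb its powers in the smearing weight.

\emph{Step 6: statement (iii).} Put $\ell=\ln(2+|n|+|\nu|)$. Then $\chi=-2\ell+O(1)$ and $\chi''=O(1)$. Equations~\eqref{chibar} and~\eqref{phi} give $\bar\chi=O(\ell)$. The terms of Eq.~\eqref{u} that contain $\chi'$ are purely imaginary, so
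\begin{equation}
\ln|u|=\ab\tau\chi+\ab^2\tau(\chi_s-b\chi L_J)=-2b\,\ab^2\tau\,\ell^2+O(\ell)\,.
\end{equation}
For $\tau>0$, $u$ thus decreases faster than any power of $n$ and $\nu$, while the moments grow at most polynomially. \qed

\paragraph{Checks.}
The three logarithms in Eq.~\eqref{J1} agree with those of the explicit small-cone jet vertex, Eq.~(36) of Ref.~\cite{CIMP}, in both the quark and the gluon channel.

We can also recover the usual form of HyF. Choose $s_0$ so that $\tau=Y$, and insert the high-energy limits $B_0=h_0$ and $B_1=J_1h_0+h_1$ in Eq.~\eqref{master}. Keep the NLL part of the exponent to first order. With $E=\langle\vec p_J|n,\nu\rangle e^{\ab Y\chi}$, integration by parts gives
\begin{equation}\label{ibp}
\int\dd\nu\,E\,\langle n,\nu|Lg\rangle=\int\dd\nu\,E\,(L_J-i\ab Y\chi')\,\langle n,\nu|g\rangle\,.
\end{equation}
For $g=(\gamma_f-b-\chi/2)h_0$, this evaluates the logarithms of $J_1$ at $\vec k=\vec p_J$ and cancels the contribution~\eqref{Jchi} to $\ce$. For $g=\chi h_0$, we have $L\chi h_0=(\chi L_H+i\chi')h_0$ with $L_H=\ln(\vec p_H^{\;2}/\mu_R^2)$. Equation~\eqref{ibp} then allows us to replace $i(\chi'+\ab Y\chi\chi')$ by $\chi(L_J-L_H)$. What remains of the NLL exponent is
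\begin{equation}
\ab^2Y\Big[\chi_s-\frac b2\,\chi\,(L_J+L_H)\Big],
\end{equation}
which is the known result, Eq.~(33) of Ref.~\cite{CIMP}.

\paragraph{Comparison with additive matching.}
Let $F^{\rm res}$ be the right-hand side of Eq.~\eqref{HyF} with $h_1$ replaced by an approximation $h_1-\delta h_1$. The scheme of Ref.~\cite{source} is $F^{\rm add}=[F]_1+F^{\rm res}-[F^{\rm res}]_1$. We have $F^{\rm NLL}-F^{\rm res}\simeq\ab e^{\ab Y\chi}\delta h_1$ and $[F-F^{\rm res}]_1\simeq\ab\,\delta h_1$, so
\begin{equation}\label{defect}
F^{[N]}-F^{\rm add}\simeq\ab\big(e^{\ab Y\chi}-1\big)\,\delta h_1\,.
\end{equation}
This is an NLL tower that starts at order $\ab^2Y$. The real zeros of $\chi$ are isolated and the moments of $\delta h_1$ are continuous in $\nu$, so the tower vanishes only if $\delta h_1=0$. At NLL/NLO$^-$ accuracy, $\delta h_1$ is the omitted NLO Higgs correction, which includes the quark-initiated channel. With the rescaled heavy-top impact factor of Ref.~\cite{Hcharm}, it would be the finite-mass remainder of that correction. Equation~\eqref{master} has neither defect.

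\paragraph{Quark masses at NNLO and beyond.}
With the cross sections of Ref.~\cite{NLOmass} as input, $F^{[1]}$ is NLL/NLO accurate with exact masses. Exact masses are not available at NNLO, but Eq.~\eqref{key} uses $B_2$ only through the bound $B_2=O(1)$. We may therefore compute $B_0$ and $B_1$ with exact masses, and $B_2$ entirely in the heavy-top limit from Ref.~\cite{NNLO}. The result is NLO and NLL accurate with exact masses, and NNLO accurate in the heavy-top limit.

The same construction predicts the two leading logarithms at every order from the LO and NLO cross sections. Take $N=1$ and $\tau=Y$ in Eq.~\eqref{op}, and expand with Eq.~\eqref{duh}. For $m\ge2$, Eq.~\eqref{HyF} then implies
\begin{equation}\label{tower}
\begin{split}
F_m={}&\frac{(Y\chi)^{m-1}}{(m-1)!}F_1-(m-1)\frac{(Y\chi)^m}{m!}F_0\\
&+\frac{Y^{m-1}}{(m-2)!}\Big[\cK_1+\frac{ib}2(m-2)\chi'\Big]\chi^{m-2}F_0+O(Y^{m-2})\,.
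\end{split}
\end{equation}
For $m=2$ this gives all terms of the finite-mass NNLO cross section that grow with $Y$.

\paragraph{Identified hadrons.}
The argument extends to the final state of Ref.~\cite{Hcharm}, in which a hadron with longitudinal fraction $x_h$ and fragmentation functions $D_a$ replaces the jet. The LO vertex is now the multiplier
\begin{equation}
c(\nu)=\int_{x_h}^1\frac{\dd z}z\,z^{1-2i\nu}\Big[\frac{C_A}{C_F}f_g\Big(\frac{x_h}z\Big)D_g(z)+\sum_{a=q,\bar q}f_a\Big(\frac{x_h}z\Big)D_a(z)\Big].
\end{equation}
Suppose that $1/c$ is also a multiplier, and write the NLO vertex as $(1+\ab J_1)c$. Step~1 applies with $\gamma_f$ replaced by $\gamma_h(\nu)$, where $\ab\gamma_h=\partial\ln c/\partial\ln\mu_F^2$ includes the evolution of both PDFs and fragmentation functions. In Step~2 we conjugate $K$ also by $c$, using $cLc^{-1}=L-ic'/c$. Statements (i) and (ii) then hold with
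\begin{equation}
\ce=\chi_s+i\chi'\Big(\gamma_h-\frac b2-\frac\chi2\Big)+ib\,\chi\,\frac{c'}c\,.
\end{equation}

\section{Conclusions and Outlook}

Given the standard HyF factorization, Eq.~\eqref{master} matches the complete NLL resummation of energy logarithms to Higgs-plus-jet production at NLO or NNLO. It raises the accuracy of Ref.~\cite{source} from NLL/NLO$^-$, and it retains the quark masses in the NLO Higgs vertex, although that vertex has not been calculated. Its inputs are the NLL kernel, the LO evolution of the PDFs and infrared-safe moments of the fixed-order cross section. The proof uses no property of the Higgs impact factor, so it applies to any forward system produced with a backward jet for which Eq.~\eqref{HyF} holds.

We have not evaluated the formula, and we make no claim about the size of the new terms or about positivity. Natural next steps are: $a)$ to compute the moments with existing fixed-order programs, which would also test factorization at finite mass through the convergence of $B_1$ at large $Y$; $b)$ to include the Sudakov logarithms of back-to-back configurations~\cite{XY} and of $p_H\ll m_H$, which are not resummed here; $c)$ to treat leading-jet selections and jet vetoes, which lie outside the theorem.

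\end{document}
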